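\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\divh}{\operatorname{div}_{H}}
\newcommand{\nablah}{\nabla_{\!H}}
\newcommand{\Deltah}{\Delta_{H}}
\newcommand{\lso}{L^2_{\overline{\sigma}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\title[Leray--Hopf and periodic solutions without vertical viscosity]{Primitive Equations with Horizontal Viscosity: Leray--Hopf Solutions for Generic Forces and the Time-Periodic Problem in the Large}
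\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $3D$ primitive equations without vertical viscosity on a cylinder with no-slip lateral walls. The energy controls no vertical derivative of the horizontal velocity, so the compactness argument of Leray and Hopf is not available. We prove that the vanishing vertical viscosity limit is nevertheless strong wherever the limiting vertical velocity has non-zero horizontal gradient. For a generic force this happens almost everywhere, whatever the initial data. Consequently, for a residual and prevalent set of forces in $L^2$, or in $C^0$, every $L^2$ initial datum has a global Leray--Hopf solution, and a time-periodic weak solution exists. No smallness is required. The method also gives global Leray solutions of the $3D$ Navier--Stokes equations with only horizontal viscosity, for all $L^2$ data and generic forces in the energy class. Finally, we show that weak solutions cannot be avoided. There is a smooth steady force which admits no $z$-weak periodic solution of any period, and for which the vertical derivative of every global $z$-weak solution grows exponentially. Hence the smallness assumption in the periodic existence theorem of Hussein, Saal and Wrona cannot be removed.
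\end{abstract}

\maketitle

\section{Introduction and main results}

In large scale models of the ocean and the atmosphere the horizontal eddy viscosity is much larger than the vertical one. This leads to the primitive equations with only horizontal viscosity. They are globally well-posed for data with enough vertical regularity, because such regularity is propagated.

Two basic questions cannot be answered by propagating regularity. The first is whether finite energy data have global weak solutions. The second is whether a large time-periodic force produces a time-periodic flow. With full viscosity, both follow from the energy inequality and the Rellich theorem. Without vertical viscosity, the energy space is not compactly embedded in any Lebesgue space.

Here we obtain compactness from the equation itself, and we answer both questions affirmatively for generic forces. We also show that the answer to the second question is negative in the class of solutions with one vertical derivative.

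\subsection{Primitive equations without vertical viscosity}
Let $G\subset\R^2$ be a bounded smooth domain, $T\in(0,\infty)$, and
\[
\Omega=G\times(0,1),\qquad Q=(0,T)\times\Omega,\qquad \Gamma_l=\partial G\times[0,1].
\]
Points of $\Omega$ are written as $(x,z)$, and $\nablah$, $\divh$, $\Deltah$ act on $x=(x_1,x_2)$. The velocity $u=(v,w)$, where $v=(v_1,v_2)$, and the pressure $p$ satisfy
\begin{equation}\label{eq:PE}
\left\{
\begin{aligned}
\partial_t v+v\cdot\nablah v+w\partial_z v-\Deltah v+\nablah p&=f &&\text{in }Q,\\
\partial_z p=0,\qquad \divh v+\partial_z w&=0 &&\text{in }Q,\\
v=0\ \text{ on }\Gamma_l,\qquad w&=0 &&\text{for }z\in\{0,1\}.
\end{aligned}\right.
\end{equation}
Any other depth reduces to depth one by rescaling $z$ and $w$. By the \emph{problem with vertical viscosity} $\eps>0$ we mean \eqref{eq:PE} with $\Deltah$ replaced by $\Deltah+\eps\partial_z^2$ and with $\partial_zv=0$ for $z\in\{0,1\}$.

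We also consider the Navier--Stokes equations with horizontal viscosity on the torus $\T^3=(\R/2\pi\mathbb Z)^3$,
\begin{equation}\label{eq:NS}
\partial_t u+u\cdot\nabla u-\Deltah u+\nabla p=f,\qquad \operatorname{div}u=0 .
\end{equation}

\subsection{Previous results}
For full viscosity, global weak solutions are due to Lions, Temam and Wang \cite{LTW}, and global strong solutions to Cao and Titi \cite{CT}. Strong time-periodic solutions were obtained by Hsia and Shiue \cite{HS} for small forces, and by Galdi, Hieber and Kashiwabara \cite{GHK} for forces of any size.

For horizontal viscosity, Cao, Li and Titi \cite{CLT16,CLT17} proved global well-posedness on a periodic domain for data in $H^2$, and then for data slightly better than $H^1$; see also \cite{LTY}. The closest work to ours is that of Hussein, Saal and Wrona \cite{HSW} on \eqref{eq:PE}. They constructed local $z$-weak solutions for $v_0,\partial_zv_0\in L^2$, and showed that these are global if $f=0$ and $\partial_zv_0\in L^q$ for some $q>2$. They also found a $z$-weak periodic solution for forces which are small in $L^2_tH^1_zH^{-1}_x$. Global strong solutions with force and noise were constructed by Saal and Slav\'ik \cite{SS}, who point out the compactness problem for weak solutions. All these results assume vertical regularity of the data. We know of no earlier existence theorem for \eqref{eq:PE} which covers all $L^2$ data, and of no result on the periodic problem for large forces.

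For \eqref{eq:NS}, the theory initiated by Chemin, Desjardins, Gallagher and Grenier \cite{CDGG}, and developed by Iftimie \cite{If} and Paicu \cite{Pa}, gives local solutions, and global ones for small data, when the data have at least half a vertical derivative. Special large solutions are constructed in \cite{GY}. The failure of Leray's construction is discussed in \cite{PR}, and the existence of global weak solutions is recorded as open in \cite{GY}. For properties of weak solutions in two dimensions see \cite{DW}.

\subsection{Main results and discussion}
The notions of solution are given in Definition~\ref{def:weak} and Remark~\ref{rem:zweak}. For $0<\alpha<1$ we use the $\alpha$-H\"older continuous function
\begin{equation}\label{eq:gamma}
\gamma_\alpha(x_1)=\sum_{j\ge1}m_j^{-\alpha}\cos(m_jx_1),\qquad m_j=2^{j^2}.
\end{equation}

\begin{theorem}[Initial value and time-periodic problem for generic forces]\label{thm:main}
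Let $0<\alpha<1/20$ and $g=\cos(\pi z)\gamma_\alpha(x_1)e_1$. There is a $G_\delta$-set $\cG\subset L^2(Q)^2$ with the following properties.
\begin{enumerate}
\item[(a)] For every $f\in L^2(Q)^2$ one has $f+\lambda g\in\cG$ for almost every $\lambda\in\R$. If $\partial_1f\in L^2(Q)^2$, this holds for every $\lambda\ne0$.
\item[(b)] If $f\in\cG$, then for every $v_0\in\lso(\Omega)$ there is a Leray--Hopf solution of \eqref{eq:PE} on $[0,T]$ with $v(0)=v_0$.
\item[(c)] If $f\in\cG$, then \eqref{eq:PE} has a $T$-periodic weak solution. It can be chosen stationary if $f$ is independent of time.
\end{enumerate}
\end{theorem}

By (a), $\cG\cap X$ is a dense $G_\delta$-set, and is prevalent in the sense of \cite{HSY}, in every Banach space $X\hookrightarrow L^2(Q)^2$ containing $g$. Examples are $L^2(Q)^2$, $C(\overline Q)^2$, $C^\alpha(\overline Q)^2$, the class $L^2_tH^1_zL^2_x$ of \cite{HSW}, and their subspaces of steady forces. The set $\cG$ is explicit, see \eqref{eq:G}. It does not depend on the initial datum: for instance, the steady force $\lambda g$ with any $\lambda\neq0$, however small, serves for all data at once. The theorem rests on the following result, whose first part holds for every force.

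\begin{theorem}[Vanishing vertical viscosity]\label{thm:limit}
Let $f\in L^2(Q)^2$. Let $v_n$ be weak solutions with force $f$ and vertical viscosities $0<\eps_n\to0$, whose energies \eqref{eq:E} are bounded, and let $v_n\rightharpoonup v$ in $L^2(Q)^2$.
\begin{enumerate}
\item[(a)] The vertical velocity $w$ of $v$ satisfies $\nablah w\in L^{4/3}_\loc$, and $v_n\to v$ strongly in $L^2$ on the set $\{\nablah w\ne0\}$.
\item[(b)] If $f\in\cG$, then $\nablah w\ne0$ almost everywhere, and $v$ is a weak solution of \eqref{eq:PE}.
\end{enumerate}
\end{theorem}

For $0<s\le1$ let $X_s$ be the space of divergence free $f\in L^2((0,T)\times\T_z;H^{-s}(\T_x^2))^3$. The space $X_1$ is the natural class of forces for the energy inequality of \eqref{eq:NS}.

\begin{theorem}[Navier--Stokes equations with horizontal viscosity]\label{thm:NS}
Let $0<s\le1$, $1-s<\alpha<1$ and $g=\gamma_\alpha'(x_1)e_3$. There is a dense $G_\delta$-set $\cG_s\subset X_s$ such that, for every $f\in\cG_s$ and every divergence free $u_0\in L^2(\T^3)^3$, the system \eqref{eq:NS} has a distributional solution $u\in C_w([0,T];L^2(\T^3)^3)$ with $u(0)=u_0$ and
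\[
\|u(t)\|_{L^2}^2+2\int_0^t\|\nablah u\|_{L^2}^2\le\|u_0\|_{L^2}^2+2\int_0^t\langle f,u\rangle<\infty,\qquad 0\le t\le T .
\]
For every $f\in X_s$ one has $f+\lambda g\in\cG_s$ for almost every $\lambda$. If $f$ is square integrable, this holds for every $\lambda\neq0$.
\end{theorem}

For forces defined for all $t>0$, one can apply these results with $T=1,2,\dots$ and take a diagonal sequence of approximations. This gives solutions on $[0,\infty)$ for almost every $\lambda$.

The last theorem shows that the periodic problem for large forces cannot be solved within the class of $z$-weak solutions. Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Deltah$ on $G$.

\begin{theorem}[Non-existence of $z$-weak periodic solutions]\label{thm:non}
Let $1/2<s\le1$ and $1\le q<\infty$. There are steady forces $f\in C^\infty(\overline\Omega)^2$ of arbitrarily small $L^q$-norm for which \eqref{eq:PE} has a stationary weak solution $V\in C(\overline\Omega)^2$ with the following properties.
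\begin{enumerate}
\item[(a)] For every $T>0$, $V$ is the only $T$-periodic weak solution, and $V\notin H^s_zL^2_x$. In particular, there is no $z$-weak periodic solution of any period.
\item[(b)] Every Leray--Hopf solution on $[0,\infty)$, and hence every global $z$-weak solution, satisfies $\|v(t)-V\|_{L^2}^2\le e^{-\lambda_1t}\|v(0)-V\|_{L^2}^2$ and
\[
\|v(t)\|_{H^s_zL^2_x}\ge e^{\lambda_1(2s-1)t/8}\qquad\text{for all large }t.
\]
\end{enumerate}
\end{theorem}

So the theorem of \cite{GHK} has no analogue without vertical viscosity, and the smallness in \cite{HSW} can neither be dropped nor be replaced by smallness in $L^q$. Global strong solutions exist for these forces (Remark~\ref{rem:global}), but none is bounded in $H^1_zL^2_x$. In particular there is no absorbing ball in that space.

We describe the ideas. Regard $z$ as a position and $x$ as a velocity variable. Then $\partial_t+w\partial_z-\Deltah$ is a kinetic Fokker--Planck operator, and one expects compactness in $z$ where $w$ really depends on $x$. This is the principle of velocity averaging and hypoellipticity \cite{GLPS,Bo}. Our coefficient $w$ is rough and is itself unknown. We therefore renormalize, in the spirit of \cite{DL}, and apply the div--curl lemma at two horizontal points, as is done for scalar conservation laws in \cite{Ta,GP}.

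It remains to exclude regions where $w$ is horizontally constant. We show that $\partial_1w$ is the sum of a linear function of $f$ and a remainder with a fixed H\"older modulus in the mean. For a generic force the linear part is rougher than the remainder at almost every point, so the two cannot cancel. The estimate of the remainder uses that $v\in L^3$ for positive times. This does not follow from the energy by embedding. We obtain it from a multiplier of the kind used in kinetic moment lemmas \cite{LP}.

For Theorem~\ref{thm:non} we construct a flow which presses the fluid against the bottom and yet is stable in the energy norm. It carries a singular mode $z^k$ with small $k>0$. We complete this mode to a solution with smooth force by an expansion of the type familiar from corner problems \cite{Ko}.

The scope of the existence results should be stated clearly. Neither $\cG$ nor $\cG_s$ contains a smooth force. For $f=0$ and arbitrary $L^2$ data we obtain Theorem~\ref{thm:limit}(a), but existence remains open. The solutions in Theorems~\ref{thm:main} and~\ref{thm:NS} are not claimed to be unique.

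\subsection{Organization of the paper}
Section~\ref{sec:pre} contains the definitions and the renormalized equation. The compactness criterion is proved in Section~\ref{sec:comp}. Theorems~\ref{thm:main}--\ref{thm:NS} are proved in Section~\ref{sec:weak}, and Theorem~\ref{thm:non} in Section~\ref{sec:non}, which is independent of Sections~\ref{sec:comp} and~\ref{sec:weak}. The standard tools are stated in Section~\ref{sec:aux}.

\section{Preliminaries}\label{sec:pre}

\subsection{Function spaces and notations}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$. We abbreviate $H^s((0,1);L^2(G))$ by $H^s_zL^2_x$, and similarly for other mixed norms. Set
\[
\overline\phi=\int_0^1\phi\,dz,\qquad I\phi=\int_0^z(\phi-\overline\phi)\,dz',\qquad D_h\phi=\phi(t,x+he_1,z)-\phi(t,x,z).
\]
An \emph{interior cylinder} is a set $Q'=(t_1,t_2)\times G'\times(0,1)$ with $0<t_1<t_2<T$ and $G'\Subset G$. The subscript $\loc$ refers to these sets. On the torus, $G$ and $G'$ are replaced by $\T^2$, and $(0,1)$ by $\T$.

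With $L^2_\sigma(G)$ the usual space of solenoidal fields, let
\begin{gather*}
\lso(\Omega)=\{v\in L^2(\Omega)^2:\overline v\in L^2_\sigma(G)\},\\
\cV=\lso(\Omega)\cap L^2((0,1);H^1_0(G))^2,\qquad \cD=\cV\cap C^\infty(\overline\Omega)^2 .
\end{gather*}
The vertical velocity and the nonlinearity are
\[
w(v)=-\int_0^z\divh v\,dz',\qquad N(v,v')=v\cdot\nablah v'+w(v)\partial_zv' .
\]
For $v\in\cV$ we have $w(v)=-\divh Iv$, and $u=(v,w(v))\in L^2(\Omega)^3$ satisfies
\begin{equation}\label{eq:sol}
\langle u,\nabla\theta\rangle=0\qquad\text{for all }\theta\in H^1(\Omega).
\end{equation}

\subsection{Weak, Leray--Hopf and periodic solutions}

\begin{definition}\label{def:weak}
Let $\eps\ge0$ and $f\in L^2(Q)^2$. Terms containing $\eps$ are omitted if $\eps=0$. A function $v\in C_w([0,T];\lso(\Omega))\cap L^2((0,T);\cV)$ is a \emph{weak solution} with vertical viscosity $\eps$ if
\begin{equation}\label{eq:E}
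E(v):=\sup_{t}\|v(t)\|^2+\int_0^T\big(\|\nablah v\|^2+\eps\|\partial_zv\|^2\big)<\infty
\end{equation}
and if, for all $\varphi\in\cD$ and $0\le t_0\le t\le T$,
\begin{multline}\label{eq:weak}
\langle v(t)-v(t_0),\varphi\rangle+\int_{t_0}^t\big(\langle\nablah v,\nablah\varphi\rangle+\eps\langle\partial_zv,\partial_z\varphi\rangle\big)\\
=\int_{t_0}^t\big(\langle N(v,\varphi),v\rangle+\langle f,\varphi\rangle\big).
\end{multline}
It is a \emph{Leray--Hopf solution} if
\begin{equation}\label{eq:EI}
\|v(t)\|^2+2\int_{t_0}^t\big(\|\nablah v\|^2+\eps\|\partial_zv\|^2\big)\le\|v(t_0)\|^2+2\int_{t_0}^t\langle f,v\rangle
\end{equation}
for $t_0=0$ and almost every $t_0>0$, and all $t\in[t_0,T]$. It is a \emph{$T$-periodic weak solution} if $v(0)=v(T)$ and \eqref{eq:EI} holds for $(t_0,t)=(0,T)$.
\end{definition}

\begin{remark}\label{rem:zweak}
As in \cite{HSW}, a weak solution with $\eps=0$ is called \emph{$z$-weak} if $\partial_zv\in L^\infty_tL^2(\Omega)$ and $\nablah\partial_zv\in L^2(Q)$. Then $v,\partial_zv\in L^4_tL^2_zL^4_x$ by Ladyzhenskaya's inequality, and $\nablah v,w\in L^2_tL^\infty_zL^2_x$. Hence $N(v,v)\in L^{4/3}_tL^2_zL^{4/3}_x$, and $v$ is an admissible test function after mollification in time. Thus $z$-weak solutions satisfy \eqref{eq:EI} with equality for all $t_0\le t$.
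\end{remark}

\begin{lemma}[Viscous approximations]\label{lem:approx}
Let $0<\eps\le1$, $f\in L^2(Q)^2$ and $v_0\in\lso(\Omega)$. There is a Leray--Hopf solution with $v(0)=v_0$, and there is a $T$-periodic weak solution, which is stationary if $f$ is steady. Their energies are bounded independently of $\eps$.
\end{lemma}

\begin{proof}
This is the classical Galerkin construction, cf.\ \cite{LTW,GHK}, for instance with the basis of \cite[Section 3]{HSW}. Only the uniformity needs comment. By \eqref{eq:sol} and the inequality $\lambda_1\|v\|^2\le\|\nablah v\|^2$, the Galerkin solutions satisfy
\[
\tfrac{d}{dt}\|v\|^2+\|\nablah v\|^2+2\eps\|\partial_zv\|^2\le\lambda_1^{-1}\|f\|^2 .
\]
So the map $v(0)\mapsto v(T)$ leaves invariant the ball of squared radius $\lambda_1^{-1}(1-e^{-\lambda_1T})^{-1}\|f\|_{L^2(Q)}^2$, and Brouwer's theorem gives a periodic Galerkin solution starting in this ball. For steady $f$, Brouwer's theorem gives a stationary one with $\|\nablah v\|^2\le\lambda_1^{-1}\|f\|^2$. For fixed $\eps>0$ one passes to the limit by the Aubin--Lions lemma.
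\end{proof}

\subsection{Renormalization}
Both systems will be written in the following form, on $\Omega$ or on $\T^3$. On the torus all conditions on $\Gamma_l$ are void. Let $\eps>0$, and let $u=(v,w)\in L^2(Q)^3$ satisfy \eqref{eq:sol} for almost every $t$, with $v\in L^2((0,T);H^1(\Omega))^2$ and $v=0$ on $\Gamma_l$. Suppose that
\begin{equation}\label{eq:ab}
\partial_tv+u\cdot\nabla v-\Deltah v-\eps\partial_z^2v=a+\divh b,
\end{equation}
where $a\in L^1_\loc((0,T);L^1(\Omega))^2$ and $b\in L^2(Q)^{2\times2}$. The equation is understood weakly, for smooth test functions which vanish on $\Gamma_l$ and for $t$ near $0$ and $T$.

\begin{lemma}\label{lem:ren}
Let $\beta\in C^2(\R^2)$ have bounded gradient $\beta'$ and bounded Hessian $\beta''$. Let $\psi\in C^\infty(\overline Q)$ vanish for $t$ near $0$ and $T$. If $\beta'(0)=0$, or if $\psi=0$ on $\Gamma_l$, then
\begin{multline}\label{eq:ren}
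\int_Q\beta(v)(\partial_t\psi+u\cdot\nabla\psi)=\int_Q(\nablah v+b):\nablah\big(\psi\beta'(v)\big)\\
+\eps\int_Q\partial_zv\cdot\partial_z\big(\psi\beta'(v)\big)-\int_Q\psi\,a\cdot\beta'(v).
\end{multline}
\end{lemma}

\begin{proof}
Let $v^\delta$ be a mollification of $v$ in time. Since $u\cdot\nabla v\in L^1(Q)$, the mollified equation can be tested at each time with any function in $H^1\cap L^\infty$ vanishing on $\Gamma_l$. We take $\psi\beta'(v^\delta)$, so that the time derivative contributes $-\int_Q\beta(v^\delta)\partial_t\psi$. Along a sequence $\delta\to0$, the test functions converge to $\psi\beta'(v)$ in $L^2_tH^1$ and boundedly almost everywhere. Hence every term converges. Finally, \eqref{eq:sol} with $\theta=\psi\beta(v)$ gives $\int_Q\psi\,u\cdot\nabla\beta(v)=-\int_Q\beta(v)\,u\cdot\nabla\psi$.
\end{proof}

\section{Compactness by horizontal shear of the vertical velocity}\label{sec:comp}

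\begin{proposition}\label{prop:comp}
Let $u_n=(v_n,w_n)$ solve \eqref{eq:ab} with data $a_n,b_n$ and $0<\eps_n\to0$. Assume that
\begin{enumerate}
\item[(i)] $u_n$, $\nablah v_n$, $\sqrt{\eps_n}\,\partial_zv_n$ and $b_n$ are bounded in $L^2(Q)$, and $a_n$ is bounded in $L^1_\loc$;
\item[(ii)] $v_n\rightharpoonup v$ in $L^2(Q)$, $w_n\to w$ in $L^1(Q)$, and $\nablah w\in L^1_\loc$.
\end{enumerate}
Then $v_n\to v$ in measure on $A=\{\nablah w\ne0\}$.
\end{proposition}

\begin{proof}
It suffices to find a convergent subsequence of every subsequence. Fix $i\in\{1,2\}$ and put $\beta(\xi)=\arctan\xi_i$ and $\theta_n=\beta(v_n)$. We may assume that $\theta_n$ has a weak-$*$ limit $\theta$ in $L^\infty$. With $\Theta_n=\theta_n-\theta$ we may also assume that
\[
\Theta_n(t,x,z)\,\Theta_n(t,y,z)\overset{*}{\rightharpoonup}\mathcal C(t,x,y,z)\qquad\text{in }L^\infty .
\]

\textit{Step 1 (A two-point identity).}
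For $\chi\in C_c^\infty(G)$ define functions of $(t,z)$ by
\[
\rho_n^\chi=\int_G\chi\,\Theta_n\,dx,\qquad j_n^\chi=\int_G\chi\,(w_n\theta_n-\eps_n\partial_z\theta_n-w\theta)\,dx .
\]
The first sequence is bounded in $L^\infty$ and the second in $L^2$. By (i) and (ii),
\begin{equation}\label{eq:j}
j_n^\chi-\int_G\chi\,w\,\Theta_n\,dx\to0\qquad\text{in }L^1 ,
\end{equation}
so both sequences tend to zero weakly in $L^2$. Taking $\psi=\eta(t,z)\chi(x)$ in \eqref{eq:ren}, with $\eta$ compactly supported, we find
\begin{multline*}
\partial_t\int_G\chi\theta_n\,dx+\partial_z\int_G\chi(w_n\theta_n-\eps_n\partial_z\theta_n)\,dx
=\int_G\Big[\theta_nv_n\cdot\nablah\chi+\chi\,a_n\cdot\beta'(v_n)\\
-(\nablah v_n+b_n):\nablah\big(\chi\beta'(v_n)\big)-\eps_n\chi\,\beta''(v_n)(\partial_zv_n,\partial_zv_n)\Big]dx .
\end{multline*}
The right-hand side is bounded in $L^1$ on each rectangle $(t_1,t_2)\times(0,1)$ with $0<t_1<t_2<T$. Thus $\partial_t\rho_n^\chi+\partial_zj_n^\chi$ is a bounded sequence of measures there, and it tends to zero in distributions. By the Arzel\`a--Ascoli theorem it tends to zero in the dual of $W_0^{1,\infty}$.

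Let $\tilde\chi\in C_c^\infty(G)$ be a second function. We apply Lemma~\ref{lem:divcurl} to the fields $(\rho_n^\chi,j_n^\chi)$ and $(j_n^{\tilde\chi},-\rho_n^{\tilde\chi})$. Their product is bounded in $L^2$, hence equi-integrable. Therefore $\rho_n^\chi j_n^{\tilde\chi}-j_n^\chi\rho_n^{\tilde\chi}\rightharpoonup0$. By \eqref{eq:j} this means that
\[
\int\eta(t,z)\chi(x)\tilde\chi(y)\,\mathcal C(t,x,y,z)\big(w(t,y,z)-w(t,x,z)\big)=0
\]
for all test functions $\eta,\chi,\tilde\chi$. Hence
\begin{equation}\label{eq:twopoint}
\mathcal C(t,x,y,z)\big(w(t,y,z)-w(t,x,z)\big)=0\qquad\text{almost everywhere.}
\end{equation}

\textit{Step 2 (Strong convergence).}
For almost every $(t,z)$ the function $w(t,\cdot,z)$ lies in $W^{1,1}_\loc(G)$. So, for each $y$, its gradient vanishes almost everywhere on the level set $\{x:w(t,x,z)=w(t,y,z)\}$. By Fubini's theorem and \eqref{eq:twopoint}, $\mathcal C=0$ for almost all $(t,x,y,z)$ with $(t,x,z)\in A$.

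Let $Q'$ be an interior cylinder and $\omega_r$ a mollifier in $x$ of small radius $r$. Since $\nablah\Theta_n$ is bounded in $L^2$, we have $\|\Theta_n-\omega_r*\Theta_n\|_{L^2(Q')}\le Cr$. It follows that
\[
\limsup_{n\to\infty}\int_{A\cap Q'}\Theta_n^2\le Cr+\int_{A\cap Q'}\int_G\omega_r(x-y)\,\mathcal C\,dy=Cr .
\]
Thus $\theta_n\to\theta$ in $L^2(A)$, and almost everywhere on $A$ along a subsequence. Then $v_{n,i}=\tan\theta_n$ converges almost everywhere on $A$. The limit is finite by Fatou's lemma, and it agrees with the weak limit $v_i$.
\end{proof}

\begin{remark}
Oscillations can persist where $\nablah w=0$. Let $G$ be a disc, and let $U(t,x)$ be a rotationally symmetric, purely azimuthal solution of the Dirichlet heat equation. Then $v_n=\operatorname{sgn}(\sin2\pi nz)\,U$ solves \eqref{eq:PE} with $w=0$ and $f=0$. This sequence has bounded energy and is not compact in $L^2$ unless $U=0$.
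\end{remark}

\section{Global and time-periodic weak solutions}\label{sec:weak}

\subsection{A priori bounds}
In this subsection $v$ is a weak solution with $0<\eps\le1$ and $f\in L^2(Q)^2$, and $w=w(v)$. Constants depend on $G$, $T$, the interior cylinders involved, and upper bounds for $E(v)$ and $\|f\|_{L^2(Q)}$. They do not depend on $\eps$.

Put $\varrho=(\overline{|v|^2})^{1/2}$ and $d=(\overline{|\nablah v|^2})^{1/2}$. Since $|\nablah\varrho|\le d$, Ladyzhenskaya's inequality gives
\begin{equation}\label{eq:rho}
\|\varrho\|_{L^4((0,T)\times G)}+\|\varrho\,d\|_{L^{4/3}((0,T)\times G)}\le C .
\end{equation}

\begin{lemma}[Pressure]\label{lem:pressure}
There is $p=p(t,x)$ such that \eqref{eq:ab} holds with $a=f-\nablah p$ and $b=0$, and
\[
\int_Qt\,|a|\,(1+|v|)\le C .
\]
\end{lemma}

\begin{proof}
Test functions independent of $z$ show that $\overline v$ is a weak solution of the Stokes system on $G$ with force $F=\overline f-\divh\overline{v\otimes v}$. By \eqref{eq:rho}, $F$ is bounded in $L^{4/3}$. So $t\overline v$ solves the Stokes system with zero initial value and force $tF+\overline v\in L^{4/3}$. It coincides with the solution from Lemma~\ref{lem:stokes}, as one sees by testing with the Stokes eigenfunctions. Hence
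\[
\partial_t\overline v-\Deltah\overline v+\nablah p=F,\qquad \|t\nablah p\|_{L^{4/3}((0,T)\times G)}\le C .
\]
For smooth $\varphi$ vanishing on $\Gamma_l$, test this equation with $\overline\varphi$, and test \eqref{eq:weak} with $\varphi-\overline\varphi\in\cD$. By \eqref{eq:sol}, the sum is the weak form of \eqref{eq:ab}. The bound follows from $\overline{|v|}\le\varrho$ and \eqref{eq:rho}.
\end{proof}

\begin{lemma}[Gain of integrability]\label{lem:L3}
One has $\displaystyle\int_Qt(T-t)|v|^3\le C$.
\end{lemma}

\begin{proof}
For $M\ge1$ and $i=1,2$ let
\[
\beta_i(\xi)=\xi_i\,m(\xi),\qquad m(\xi)=|\xi|^2(1+|\xi|^2)^{-1/2}(1+|\xi/M|^2)^{-1/2}.
\]
Each $\beta_i'$ is bounded. Uniformly in $M$ we have $|\beta_i|\le|\xi|^2$, $|\beta_i'|\le C|\xi|$ and $|\beta_i''|\le C$. Let $\tau\in C_c^\infty(0,T)$ satisfy $0\le\tau\le t(T-t)$ and $|\tau'|\le2T$. Use \eqref{eq:ren} with $\beta=\beta_i$ and $\psi=\tau(t)x_i$, and sum over $i$. Since $u\cdot\nabla x_i=v_i$, we obtain
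\[
\int_Q\tau\,|v|^2m(v)\le C\int_Q\Big(|v|^2+|\nablah v|^2+\eps|\partial_zv|^2+t|a||v|\Big)\le C .
\]
Now let $M\to\infty$ and $\tau\to t(T-t)$, and use Fatou's lemma.
\end{proof}

Let $\cS F=\int_0^te^{(t-t')\Deltah}F(t')\,dt'$ be the heat potential on $\R^2$, with $z$ as a parameter and $F$ extended by zero outside $G$. Define
\[
q_f=-\partial_1\divh\cS If .
\]
By Plancherel's theorem, $f\mapsto q_f$ is a bounded linear map from $L^2(Q)^2$ to $L^2((0,T)\times\R^2\times(0,1))$.

\begin{proposition}[Structure of the vertical velocity]\label{prop:w}
For every interior cylinder $Q'$ and all small $h>0$,
\[
\|\nablah w\|_{L^{4/3}(Q')}\le C,\qquad \|D_h(\partial_1w-q_f)\|_{L^1(Q')}\le C\big(h^{1/20}+\eps^{1/2}\big).
\]
Moreover, the vertical velocities of any family of such solutions with bounded energies form a relatively compact set in $L^1(Q)$.
\end{proposition}

\begin{proof}
Each local estimate below holds on every interior cylinder, so we may enlarge the cylinder when applying Lemma~\ref{lem:heat}.

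\textit{Step 1 (Heat equations for vertical primitives).}
For $\varphi\in C_c^\infty(Q)$ let $\psi=I^*\varphi$, that is, $\int_z^1\varphi\,dz'$ minus its vertical mean. Then $\partial_z\psi=-\varphi$, and \eqref{eq:ren} becomes the distributional identity
\begin{multline}\label{eq:Ibeta}
(\partial_t-\Deltah)I\beta(v)=-w\beta(v)+\eps\partial_z\beta(v)+I\big[a\cdot\beta'(v)-\divh(\beta(v)v)\big]\\
-I\big[\beta''(v)(\nablah v,\nablah v)+\eps\beta''(v)(\partial_zv,\partial_zv)\big].
\end{multline}
Take $\beta(\xi)=\xi_i$ and note that $I\nablah p=0$. For $W=Iv$ this gives
\begin{equation}\label{eq:W}
(\partial_t-\Deltah)W=If-H+\eps\partial_zv,\qquad H=wv+\divh I(v\otimes v).
\end{equation}
Since $|w|\le Cd$, we have $\|H\|_{L^2_z}\le C\varrho d$. By \eqref{eq:rho}, $H$ and the whole right-hand side of \eqref{eq:W} are bounded in $L^{4/3}(Q)$. Recall that $w=-\divh W$. Lemma~\ref{lem:heat}(b) now gives the bound on $\nablah w$.

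By Lemma~\ref{lem:heat}(a), the translates of $w$ in $(t,x)$ are equicontinuous in $L^1_\loc$. Also $w$ and $\partial_zw=-\divh v$ are bounded in $L^2(Q)$. The Kolmogorov--Riesz theorem yields the compactness.

\textit{Step 2 (Modulus of continuity of $H$).}
By Lemma~\ref{lem:heat}(a), $\|D_hw\|_{L^1(Q')}\le Ch^{1/2}$. Interpolation with the $L^2$-bound gives $\|D_hw\|_{L^{3/2}(Q')}\le Ch^{1/6}$. Together with Lemma~\ref{lem:L3} and $\|D_hv\|_{L^2(Q')}\le Ch$, this shows
\[
\|D_h(wv)\|_{L^1(Q')}\le Ch^{1/6}.
\]
Next fix $\chi\in C_c^\infty(\R^2;[0,1])$ equal to one on the unit disc. For $M\ge1$ let $\beta(\xi)=\xi_i\xi_j\chi(\xi/M)$. Then $|\beta|\le CM^2$, $|\beta'|\le CM$ and $|\beta''|\le C$. So the right-hand side of \eqref{eq:Ibeta} is bounded by $CM^2$ in $L^1_\loc$, and Lemma~\ref{lem:heat}(a) gives
\[
\|D_h\nablah I\beta(v)\|_{L^1(Q')}\le CM^2h^{1/2}.
\]
On the other hand, Lemma~\ref{lem:L3} implies
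\[
\|\nablah I(v_iv_j-\beta(v))\|_{L^1(Q')}\le C\int_{Q'\cap\{|v|>M\}}|v||\nablah v|\le CM^{-1/2}.
\]
The choice $M=h^{-1/5}$ yields $\|D_hH\|_{L^1(Q')}\le Ch^{1/10}$. Interpolating with the $L^{4/3}$-bound, we arrive at
\begin{equation}\label{eq:DH}
\|D_hH\|_{L^{8/7}(Q')}\le Ch^{1/20}.
\end{equation}

\textit{Step 3 (Conclusion).}
Let $Z=W-\cS If$. Then $\partial_1w-q_f=-\partial_1\divh Z$ and
\[
(\partial_t-\Deltah)D_hZ=-D_hH+\eps D_h\partial_zv .
\]
Here $\|D_hZ\|_{L^2(Q')}\le Ch$ and $\|\eps\partial_zv\|_{L^2(Q)}\le C\eps^{1/2}$. Apply Lemma~\ref{lem:heat}(b) with $r=8/7$ to $D_hZ$, and use \eqref{eq:DH}.
\end{proof}

\subsection{Generic forces}
Let $0<\sigma<1$. For a measurable function $q(t,x,z)$, defined for all $x$, put
\[
J_h(q)=\int_Q\frac{1}{1+h^{-\sigma}|D_hq|}.
\]
We call $q$ \emph{$\sigma$-rough} if $\liminf_{h\downarrow0}J_h(q)=0$. Equivalently, $h_j^{-\sigma}|D_{h_j}q|\to\infty$ in measure on $Q$ for some sequence $h_j\downarrow0$. We set
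\begin{equation}\label{eq:G}
\cG=\{f\in L^2(Q)^2: q_f\text{ is $\tfrac1{20}$-rough}\}.
\end{equation}

\begin{lemma}\label{lem:rough}
\begin{enumerate}
\item[(a)] Let $q$ be $\sigma$-rough. Suppose that $\|D_hK\|_{L^1(Q')}=O(h^\sigma)$ as $h\downarrow0$ for every interior cylinder $Q'$. Then $q+K\ne0$ almost everywhere in $Q$.
\item[(b)] Let $f\mapsto q_f$ be any bounded linear map from a Banach space $X$ to $L^2$. Then the set of $f$ for which $q_f$ is $\sigma$-rough is a $G_\delta$-set. If it contains $g$, then for every $f\in X$ it contains $f+\lambda g$ for almost every $\lambda$. If moreover $\partial_1q_f\in L^2$, it contains $f+\lambda g$ for every $\lambda\neq0$.
\item[(c)] Let $0<\alpha<\sigma$, let $r$ be smooth in $(0,T)\times G$, and let $c(z)\ne0$ almost everywhere. Then any $q$ which equals $c(z)(\gamma_\alpha(x_1)+r(t,x))$ in $Q$ is $\sigma$-rough.
\end{enumerate}
\end{lemma}

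\begin{proof}
(a) Let $Z=Q'\cap\{q+K=0\}$ and $Z_h=Z\cap(Z-he_1)$. On $Z_h$ we have $D_hq=-D_hK$. By the Cauchy--Schwarz inequality,
\[
|Z_h|^2\le J_h(q)\int_{Z_h}\big(1+h^{-\sigma}|D_hK|\big)\le CJ_h(q).
\]
Since $|Z_h|\to|Z|$ as $h\to0$, it follows that $|Z|=0$.

(b) The map $f\mapsto J_h(q_f)$ is continuous, and the set in question is
\[
\bigcap_{m\ge1}\ \bigcup_{0<h<1/m}\{f:J_h(q_f)<1/m\}.
\]
So it is a $G_\delta$-set. For fixed $c_2$, the integral $\int_{-L}^L(1+|c_1+\lambda c_2|)^{-1}d\lambda$ is largest when $c_1=0$. If $J_{h_j}(q_g)\to0$, dominated convergence therefore gives
\[
\int_{-L}^LJ_{h_j}(q_f+\lambda q_g)\,d\lambda\le\int_{-L}^LJ_{h_j}(\lambda q_g)\,d\lambda\to0 .
\]
By Fatou's lemma, $q_f+\lambda q_g$ is $\sigma$-rough for almost every $\lambda$. If $\partial_1q_f\in L^2$, then $h^{-\sigma}D_hq_f\to0$ in measure, and every $\lambda\ne0$ works.

(c) Take $h_j=\pi/m_j$. The terms of \eqref{eq:gamma} with index larger than $j$ are $h_j$-periodic. Those with smaller index contribute at most $h_j\sum_{l<j}m_l^{1-\alpha}=o(m_j^{-\alpha})$ to $D_{h_j}\gamma_\alpha$. Hence, locally uniformly in $Q$,
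\[
D_{h_j}(\gamma_\alpha+r)=-m_j^{-\alpha}\big(2\cos(m_jx_1)+o(1)\big).
\]
The set $Q\cap\{|\cos(m_jx_1)|<\delta\}$ has measure at most $C\delta$, uniformly in $j$. Since $m_j^{\sigma-\alpha}\to\infty$, the claim follows.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The functions $w_n=w(v_n)$ converge weakly in $L^2(Q)$ to $w=w(v)$. By Proposition~\ref{prop:w} they converge strongly in $L^1(Q)$. By the same proposition and weak lower semicontinuity, $\nablah w\in L^{4/3}_\loc$ and
\begin{equation}\label{eq:K}
\|D_h(\partial_1w-q_f)\|_{L^1(Q')}\le Ch^{1/20}.
\end{equation}
In view of Lemma~\ref{lem:pressure}, Proposition~\ref{prop:comp} applies. So $v_n\to v$ in measure on $\{\nablah w\ne0\}$. The functions $|v_n|^2$ are equi-integrable on $Q$, by Lemma~\ref{lem:L3} and the bound in $L^\infty_tL^2$. Vitali's theorem proves (a).

Let $f\in\cG$. By \eqref{eq:K} and Lemma~\ref{lem:rough}(a), $\partial_1w\ne0$ almost everywhere. Thus $v_n\to v$ in $L^2(Q)$. For $\varphi\in\cD$, \eqref{eq:weak} shows that $\langle v_n,\varphi\rangle$ is bounded in $H^1(0,T)$. Hence $v$ has a weakly continuous representative, and $v_n(t)\rightharpoonup v(t)$ for every $t\in[0,T]$. Since $N(v_n,\varphi)\rightharpoonup N(v,\varphi)$ in $L^2(Q)$ and $\eps_n\partial_zv_n\to0$ in $L^2(Q)$, we can pass to the limit in \eqref{eq:weak}.
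\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $q_g=-\pi^{-1}\sin(\pi z)\,\partial_1^2\cS\gamma_\alpha$. The function $\partial_1^2\cS\gamma_\alpha+\gamma_\alpha$ solves the homogeneous heat equation in $(0,T)\times G$, so it is smooth there. By Lemma~\ref{lem:rough}(c), $g\in\cG$. Lemma~\ref{lem:rough}(b) then shows that $\cG$ is a $G_\delta$-set and gives the first statement in (a). If $\partial_1f\in L^2(Q)^2$, then Lemma~\ref{lem:heat}(b), applied to $\partial_1\cS If$, gives $\partial_1q_f\in L^2_\loc$. So $h^{-1/20}D_hq_f\to0$ in measure on $Q$, and $f+\lambda g\in\cG$ for every $\lambda\ne0$.

For (b) and (c), take the solutions of Lemma~\ref{lem:approx} with $\eps=1/n$, and apply Theorem~\ref{thm:limit}(b) to a weakly convergent subsequence. Since $v_n(t)\rightharpoonup v(t)$ for every $t$, the initial condition, periodicity and stationarity are preserved. In case (b) we may assume that $v_n(t_0)\to v(t_0)$ strongly for $t_0=0$ and almost every $t_0$. Then \eqref{eq:EI} follows by weak lower semicontinuity. In case (c), the inequality $\int_0^T\|\nablah v_n\|^2\le\int_0^T\langle f,v_n\rangle$ passes to the limit, and this is \eqref{eq:EI} for $(t_0,t)=(0,T)$.
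\end{proof}

\subsection{The Navier--Stokes equations}
Now $\Omega=\T^3$, and $\cS$ is the heat potential on $\T^2$. We have no analogue of Lemma~\ref{lem:L3} here. Instead we show that large values of $v$ do not contribute to the limit equation.

\begin{proof}[Proof of Theorem~\ref{thm:NS}]
Fix $\sigma\in(\alpha,1)$, and put $q_f=\partial_1\cS f_3$. This defines a bounded linear map from $X_s$ to $L^2(Q)$. Let $\cG_s$ be the set of $f\in X_s$ for which $q_f$ is $\sigma$-rough. Since $\alpha>1-s$, we have $g\in X_s$, and $q_g=e^{t\Deltah}\gamma_\alpha-\gamma_\alpha$. Also $\partial_1q_f\in L^2(Q)$ if $f\in L^2(Q)^3$. So Lemma~\ref{lem:rough}(b),(c) gives all the statements on the size of $\cG_s$.

Let $f\in\cG_s$. Let $u_n=(v_n,w_n)$ be Leray solutions with initial value $u_0$ and additional vertical viscosity $\eps_n=1/n$, and let $p_n$ be their pressures. By the energy inequality and Gr\"onwall's lemma, $u_n$ is bounded in $L^\infty_tL^2$, and $\nablah u_n$ and $\sqrt{\eps_n}\partial_zu_n$ are bounded in $L^2(Q)$. Moreover $\partial_tu_n$ is bounded in $L^2_tH^{-3}$. So a subsequence converges to some $u=(v,w)$ in $C_w([0,T];L^2)$, and $u$ satisfies the stated energy inequality. Since $\partial_zw_n=-\divh v_n$, the sequence $w_n$ is bounded in $L^2_tH^1$. By the Aubin--Lions lemma, $w_n\to w$ in $L^2(Q)$. It remains to prove that
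\begin{equation}\label{eq:goal}
\int_Qv_{n,i}\,u_n\cdot\nabla\psi\to\int_Qv_i\,u\cdot\nabla\psi\qquad\text{for }\psi\in C_c^\infty(Q),\ i=1,2 .
\end{equation}

\textit{Step 1 (Pressure).}
Using $\partial_zw_n=-\divh v_n$ again, we can write
\[
-\Delta p_n=\divh F_n'+\partial_zF_{n,3},\qquad F_n'=\divh(v_n\otimes v_n),\quad F_{n,3}=2v_n\cdot\nablah w_n .
\]
Thus $|F_n|\le C|u_n||\nablah u_n|$. By Ladyzhenskaya's inequality in $x$ and H\"older's inequality in $z$,
\[
\|F_n\|_{L^1_zL^{4/3}_x}\le C\|u_n\|^{1/2}\big(\|u_n\|+\|\nablah u_n\|\big)^{3/2}.
\]
So $F_n$ is bounded in $L^{4/3}_tL^1_zL^{4/3}_x$.

Let $P_j$, $j\ge0$, be horizontal Littlewood--Paley projections with symbols $\varphi(2^{-j}\xi)$, where $\varphi$ is supported in an annulus and the symbols sum to one for $|\xi|\ge1$. Let $\tilde P_j$ be similar projections with $\tilde P_jP_j=P_j$. On $\R^3$ the kernel of $P_j\nabla(-\Delta)^{-1}$ has horizontal Fourier transform
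\[
\tfrac12\varphi(2^{-j}\xi)\,\big(i\xi/|\xi|,\,-\operatorname{sgn}z\big)\,e^{-|\xi||z|}.
\]
By scaling, its $L^1_x$-norm is at most $Ce^{-c2^j|z|}$. The periodized kernel therefore has norm at most $C2^{-3j/4}$ in $L^{4/3}_zL^1_x$, and at most $C2^{-j}$ in $L^1$. We use Young's and Bernstein's inequalities, and the identity $\partial_z^2(-\Delta)^{-1}P_j=-P_j-\Deltah(-\Delta)^{-1}P_j$. They give
\begin{equation}\label{eq:pj}
\|P_jp_n\|_{L^{4/3}(Q)}^{4/3}\le C2^{-j},\qquad\|P_j\partial_zp_n\|_{L^1(Q)}\le C .
\end{equation}

For $\Lambda\ge1$ split $P_jp_n=\pi_j'+\pi_j''$, where $\pi_j'$ is the restriction of $P_jp_n$ to the set $\{|P_jp_n|\le\Lambda2^j\}$. By \eqref{eq:pj},
\[
\|\pi_j'\|_{L^2(Q)}^2\le C\Lambda^{2/3}2^{-j/3},\qquad 2^j\|\pi_j''\|_{L^1(Q)}\le C\Lambda^{-1/3}2^{-j/3}.
\]
Hence $p_n'=\sum_j\tilde P_j\pi_j'$ and $p_n''=\sum_j\tilde P_j\pi_j''$ satisfy
\begin{equation}\label{eq:split}
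\begin{gathered}
\nablah p_n=\nablah p_n'+\nablah p_n'',\\
\|p_n'\|_{L^2(Q)}\le C\Lambda^{1/3},\qquad\|\nablah p_n''\|_{L^1(Q)}\le C\Lambda^{-1/3}.
\end{gathered}
\end{equation}
Write $(f_1,f_2)=f^0+\divh f^1$ with $f^0,f^1\in L^2(Q)$. For each $\Lambda$, $v_n$ solves \eqref{eq:ab} with $a_n=f^0-\nablah p_n''$ and $b_n=f^1-p_n'\,\mathrm{Id}$.

\textit{Step 2 (Convergence in measure).}
The third equation reads
\[
(\partial_t-\Deltah-\eps_n\partial_z^2)w_n=f_3-R_n,\qquad R_n=v_n\cdot\nablah w_n-w_n\divh v_n+\partial_zp_n ,
\]
and $\|P_jR_n\|_{L^1(Q)}\le C$ by \eqref{eq:pj}. The operator $\tilde P_je^{t(\Deltah+\eps_n\partial_z^2)}$ has norm at most $Ce^{-c4^jt}$ on $L^1(\T^3)$. So, in Duhamel's formula for $P_jw_n$, the initial value and $R_n$ contribute at most $C4^{-j}$ in $L^1(Q)$. The contribution of $f_3$ converges to $P_j\cS f_3$. In the limit, $\|P_j(w-\cS f_3)\|_{L^1(Q)}\le C4^{-j}$, and therefore
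\[
\|D_h(\partial_1w-q_f)\|_{L^1(Q)}\le C\sum_{j\ge0}2^{-j}\min\{1,2^jh\}\le Ch^\sigma .
\]
By Lemma~\ref{lem:rough}(a), $\partial_1w\ne0$ almost everywhere. Proposition~\ref{prop:comp}, applied with $\Lambda=1$, shows that $v_n\to v$ in measure on $Q$.

\textit{Step 3 (Large values).}
Let $\chi$ be as in the proof of Proposition~\ref{prop:w}, and let $\beta_M(\xi)=\xi_i(1-\chi(\xi/M))$ for $M\ge1$. This function vanishes for $|\xi|\le M$, and $|\beta_M|\le|\xi|$, $|\beta_M'|\le C$, $|\beta_M''|\le C/M$. The set $\{|v_n|>M\}$ has measure at most $CM^{-2}$. Hence \eqref{eq:ren} and \eqref{eq:split} give
\[
\Big|\int_Q\beta_M(v_n)\,u_n\cdot\nabla\psi\Big|\le C_\psi\big(\Lambda^{1/3}M^{-1}+\Lambda^{-1/3}\big).
\]
For $\Lambda=M^{3/2}$ the right-hand side is $2C_\psi M^{-1/2}$, uniformly in $n$. For fixed $M$, Step 2 shows that $v_{n,i}\chi(v_n/M)\to v_i\chi(v/M)$ in $L^2(Q)$, while $u_n\rightharpoonup u$. Letting first $n\to\infty$ and then $M\to\infty$ proves \eqref{eq:goal}.
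\end{proof}

\section{Smooth forces without $z$-weak time-periodic solutions}\label{sec:non}

In this section $\eps=0$ and $s\in(1/2,1]$ is fixed. After a translation we may assume that $G$ contains a square $\Sigma=[-\ell,\ell]^2$. For a smooth field $B$ on $\overline G$ and $\kappa\in\mathbb C$ consider
\[
L(\kappa)\phi=-\Deltah\phi+B\cdot\nablah\phi+\phi\cdot\nablah B-\kappa(\divh B)\phi
\]
as an operator from $(H^2\cap H^1_0)(G)^2$ to $L^2(G)^2$. Let $\cP(V)=-\Deltah V+N(V,V)$. Since $w(B)=-z\divh B$, we have
\begin{equation}\label{eq:expand}
\cP(B+U)=\cP(B)+L(z\partial_z)U+N(U,U).
\end{equation}

\subsection{A stable flow with a singular mode}

\begin{lemma}\label{lem:B}
There is $B\in C_c^\infty(G)^2$ with the following properties.
\begin{enumerate}
\item[(a)] $\int_G(\phi\cdot\nablah B)\cdot\phi\ge-\frac14\int_G|\nablah\phi|^2$ for all $\phi\in H_0^1(G)^2$.
\item[(b)] $L(\kappa)^{-1}$ is meromorphic in $\mathbb C$.
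\item[(c)] For some $0<k<(2s-1)/4$, the kernel of $L(k)$ contains a real $\phi\in C^\infty(\overline G)^2$, $\phi\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $R>0$ with $\pi^2/(2\ell^2R)<(2s-1)/4$, and let $\mathrm d(x)=\operatorname{dist}(x,\partial G)$. For small $\eta>0$ choose $\chi\in C_c^\infty(G;[0,1])$ with $|\nablah\chi|\le C/\eta$ and with $\chi=1$ on $\{\mathrm d\ge\eta\}\supset\Sigma$. Set
\[
B=(B_1,0),\qquad B_1=Rx_1\chi(x).
\]

(a) We have
\[
(\phi\cdot\nablah B)\cdot\phi=R\chi\phi_1^2+Rx_1\phi_1\,\phi\cdot\nablah\chi\ge-CR\eta\,|\phi|^2/\mathrm d^2 .
\]
By Hardy's inequality (Lemma~\ref{lem:hardy}), (a) holds once $\eta$ is small.

(b) The operators $L(\kappa)$ form a holomorphic family of Fredholm operators of index zero. Integration by parts and (a) give $\int_G(L(-\frac12)\phi)\cdot\phi\ge\frac34\int_G|\nablah\phi|^2$. So $L(-\frac12)$ is invertible, and the analytic Fredholm theorem applies.

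(c) Let $L_0(k)=-\Deltah+B_1\partial_1-k\,\partial_1B_1$. The equation $L(k)\phi=0$ is the triangular system
\begin{equation}\label{eq:tri}
L_0(k)\phi_2=0,\qquad (L_0(k)+\partial_1B_1)\phi_1=-(\partial_2B_1)\phi_2 .
\end{equation}
For real $k$ let $\mu(k)$ be the principal Dirichlet eigenvalue of $L_0(k)$, with eigenfunction $\Phi>0$. It is continuous in $k$, and $\mu(0)>0$ by the maximum principle; see \cite{BNV}.

On $\Sigma$ the function $\varphi=\cos(\pi x_1/2\ell)\cos(\pi x_2/2\ell)$ satisfies $x_1\partial_1\varphi\le0$, and so
\[
L_0(k)\varphi\le\big(\pi^2/(2\ell^2)-kR\big)\varphi .
\]
The quotient $\varphi/\Phi$ attains its maximum $c>0$ at an interior point of $\Sigma$. There $c\Phi-\varphi$ has a zero minimum, so $L_0(k)(c\Phi-\varphi)\le0$ at that point. This yields $\mu(k)\le\pi^2/(2\ell^2)-kR$. Hence $\mu(k)=0$ for some $0<k\le\pi^2/(2\ell^2R)$.

If $L_0(k)+\partial_1B_1$ is invertible, take $\phi_2=\Phi$ and solve \eqref{eq:tri} for $\phi_1$. Otherwise take $\phi_2=0$ and a real $\phi_1\ne0$ in its kernel. Elliptic regularity gives the smoothness.
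\end{proof}

From now on $B$, $k$ and $\phi$ are fixed. We also fix $\vartheta\in C^\infty(\R;[0,1])$ with $\vartheta=1$ on $(-\infty,1]$ and $\vartheta=0$ on $[2,\infty)$. For $\mu\ge0$ let $\cA^\mu$ be the space of $U\in C^\infty(\overline G\times(0,1])^2$ for which all the seminorms
\[
\sup z^{-\mu}\,|\partial_x^\nu(z\partial_z)^mU|,\qquad \nu\in\mathbb N_0^2,\ m\in\mathbb N_0,
\]
are finite. The operators $z\partial_z$ and $z^{-1}\int_0^z$ preserve $\cA^\mu$. Writing $w\partial_z=(w/z)\,z\partial_z$, we see that $N$ maps $\cA^\mu\times\cA^{\mu'}$ into $\cA^{\mu+\mu'}$.

\begin{lemma}\label{lem:U}
There is $U\in\cA^k$, vanishing on $\Gamma_l$, such that $U-z^k\phi\in\cA^{3k/2}$ and $\cP(B+U)\in C^\infty(\overline\Omega)^2$.
\end{lemma}

\begin{proof}
Let $\mathcal E_j$ be the span of the functions $z^{jk}(\log z)^l\psi(x)$ with $l\ge0$ and $\psi\in C^\infty(\overline G)^2$. Then $N(\mathcal E_i,\mathcal E_j)\subset\mathcal E_{i+j}$, and $\mathcal E_j\subset\cA^\mu$ for $\mu<jk$.

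The equation $L(z\partial_z)Y=z^{jk}(\log z)^l\psi$ is solved by the real part of
\[
\frac{l!}{2\pi i}\oint\frac{z^\kappa\,L(\kappa)^{-1}\psi}{(\kappa-jk)^{l+1}}\,d\kappa ,
\]
where the integral is over a small circle around $jk$. By Lemma~\ref{lem:B}(b) and elliptic regularity, this function belongs to $\mathcal E_j$ and vanishes on $\Gamma_l$. We can therefore define $U_j\in\mathcal E_j$, vanishing on $\Gamma_l$, by
\begin{equation}\label{eq:rec}
U_1=z^k\phi,\qquad L(z\partial_z)U_j=-\sum_{i=1}^{j-1}N(U_i,U_{j-i})\quad(j\ge2).
\end{equation}

We sum the series by Borel's method. As $\delta\to0$, $\vartheta(z/\delta)U_j$ tends to zero in $\cA^{(j-1/2)k}$. Choose $\delta_j\downarrow0$ such that the seminorms of $\vartheta(z/\delta_j)U_j$ in this space with $|\nu|+m\le j$ are at most $2^{-j}$. Then $U=\sum_j\vartheta(z/\delta_j)U_j$ satisfies
\[
U-\sum_{j<J}U_j\in\cA^{(J-1/2)k}\qquad\text{for every }J\ge2 .
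\]
By \eqref{eq:expand} and \eqref{eq:rec}, $\cP(B+U)-\cP(B)\in\cA^{(J-1/2)k}$ for every $J$. So this difference vanishes to infinite order at $z=0$, together with all its derivatives. Finally, $\cP(B)$ is smooth and independent of $z$.
\end{proof}

\subsection{The stationary solution and its attraction}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
\textit{Step 1 (Definition of $V$ and $f$).}
We cut off $B$ and $U$ in such a way that the vertical means vanish. For $0<\delta<1/2$ let
\[
U^\delta=\partial_z\Big(\vartheta(z/\delta)\int_0^zU\,dz'\Big).
\]
Then $U^\delta=U$ for $z\le\delta$, $\overline{U^\delta}=0$, and
\begin{equation}\label{eq:Udelta}
|U^\delta|+|\nablah U^\delta|+|\nablah^2U^\delta|+|z\partial_zU^\delta|\le C\delta^k .
\end{equation}
For $\Lambda\ge1$ let $\zeta_0(z)=\vartheta(3+\Lambda^{-1}\log z)$. Its mean satisfies $0<\overline{\zeta_0}\le e^{-\Lambda}$. The function $\zeta=(\zeta_0-\overline{\zeta_0})/(1-\overline{\zeta_0})$ is smooth on $[0,1]$ and equals one near $z=0$. Moreover,
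\begin{equation}\label{eq:zeta}
\overline\zeta=0,\qquad-2e^{-\Lambda}\le\zeta\le1,\qquad|z\zeta'|\le C/\Lambda,
\end{equation}
and $\zeta\to0$ in $L^q(0,1)$ as $\Lambda\to\infty$. Define
\[
V=\zeta B+U^\delta\in\cV\cap C(\overline\Omega)^2,\qquad f=\cP(V).
\]
Near $z=0$ we have $V=B+U$. Since $w(V)$ is an integral starting at $z=0$, also $f=\cP(B+U)$ there. Hence $f\in C^\infty(\overline\Omega)^2$ by Lemma~\ref{lem:U}. The quotient $w(V)/z$ is bounded uniformly in $\Lambda$ and $\delta$, so
\[
|f|\le C\big(|\zeta|+\Lambda^{-1}+\delta^k\big).
\]
Thus $\|f\|_{L^q}$ is as small as we like if $\Lambda$ is large and $\delta$ is small.

\textit{Step 2 (Coercivity).}
For $Y\in\cV$, Lemma~\ref{lem:hardy} gives $\|w(Y)/z\|\le C\|\nablah Y\|$. Therefore
\begin{equation}\label{eq:Nbound}
\|N(Y,\varphi)\|\le C\big(\|\nablah\varphi\|_{L^\infty}+\|z\partial_z\varphi\|_{L^\infty}\big)\|\nablah Y\| .
\end{equation}
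We split
\[
N(Y,V)=\zeta\,Y\cdot\nablah B+\frac{w(Y)}{z}\,z\zeta'B+N(Y,U^\delta).
\]
For the first term we use Lemma~\ref{lem:B}(a) at the heights where $\zeta\ge0$, and $|\zeta|\le2e^{-\Lambda}$ at the others. For the remaining terms we use \eqref{eq:Udelta}--\eqref{eq:Nbound}. This gives
\begin{equation}\label{eq:coercive}
\langle N(Y,V),Y\rangle\ge-\big(\tfrac14+C\Lambda^{-1}+C\delta^k\big)\|\nablah Y\|^2\ge-\tfrac12\|\nablah Y\|^2
\end{equation}
for large $\Lambda$ and small $\delta$, which we now fix.

\textit{Step 3 (Relative energy).}
For $0<\delta'<\delta$ the function $V-U^{\delta'}$ belongs to $\cD$. By \eqref{eq:Udelta} it converges uniformly to $V$ as $\delta'\to0$, together with its derivatives $\nablah$ and $z\partial_z$. By \eqref{eq:Nbound}, $V$ is therefore an admissible test function in \eqref{eq:weak}. Likewise, the identity
\[
\langle N(Y,\varphi),\varphi'\rangle=-\langle N(Y,\varphi'),\varphi\rangle,\qquad Y\in\cV,
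\]
which follows from \eqref{eq:sol} for $\varphi,\varphi'\in\cD$, extends to $\varphi,\varphi'\in\cD\cup\{V\}$. In particular $\langle N(Y,V),V\rangle=0$. By the definition of $f$,
\begin{equation}\label{eq:Veq}
\langle\nablah V,\nablah Y\rangle+\langle N(V,V),Y\rangle=\langle f,Y\rangle,\qquad Y\in\cV .
\end{equation}
It follows that $V$ is a stationary weak solution and satisfies \eqref{eq:EI} with equality.

Let $v$ be a weak solution satisfying \eqref{eq:EI} for a pair $(t_0,t)$, and put $Y=v-V$. We combine \eqref{eq:EI} with \eqref{eq:weak} for $\varphi=V$, and then use \eqref{eq:Veq}:
\begin{align*}
\tfrac12\|Y(t)\|^2-\tfrac12\|Y(t_0)\|^2&\le\int_{t_0}^t\big(\langle f,Y\rangle-\langle\nablah v,\nablah Y\rangle-\langle N(v,V),Y\rangle\big)\\
&=-\int_{t_0}^t\big(\|\nablah Y\|^2+\langle N(Y,V),Y\rangle\big).
\end{align*}
By \eqref{eq:coercive} and the Poincar\'e inequality,
\begin{equation}\label{eq:rel}
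\|Y(t)\|^2+\lambda_1\int_{t_0}^t\|Y\|^2\le\|Y(t_0)\|^2 .
\end{equation}
If $v$ is $T$-periodic, the choice $(t_0,t)=(0,T)$ gives $v=V$.

If $v$ is a Leray--Hopf solution, then $\|Y(t)\|\le\|Y(t')\|$ for almost every $t'<t$. So \eqref{eq:rel} implies $(1+\lambda_1(t-t_0))\|Y(t)\|^2\le\|Y(t_0)\|^2$ for $t_0=0$ and almost every $t_0<t$. Iterating along partitions of $[0,t]$ whose mesh tends to zero, we obtain $\|Y(t)\|^2\le e^{-\lambda_1t}\|Y(0)\|^2$.

\textit{Step 4 (Growth).}
For $0<r<1/2$ let
\[
M_r\varphi=\frac1r\int_0^r\big(\varphi(\cdot,z+r)-\varphi(\cdot,z)\big)\,dz .
\]
The Cauchy--Schwarz inequality and the embedding $H^s_zL^2_x\subset C^{s-1/2}_zL^2_x$ give
\[
\|M_r\varphi\|_{L^2(G)}\le2r^{-1/2}\|\varphi\|,\qquad\|M_r\varphi\|_{L^2(G)}\le Cr^{s-1/2}\|\varphi\|_{H^s_zL^2_x}.
\]
Since $V=B+z^k\phi+O(z^{3k/2})$, we have $\|M_rV\|_{L^2(G)}\ge cr^k$ for small $r$. As $k<s-1/2$, this shows $V\notin H^s_zL^2_x$. Together with Remark~\ref{rem:zweak}, it completes the proof of (a).

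For a Leray--Hopf solution take $r=e^{-\lambda_1t/2}$, so that $\|Y(t)\|\le r\|Y(0)\|$. For large $t$,
\[
Cr^{s-1/2}\|v(t)\|_{H^s_zL^2_x}\ge cr^k-2r^{1/2}\|Y(0)\|\ge\tfrac c2r^k .
\]
Since $s-1/2-k>(2s-1)/4$, this proves (b).
\end{proof}

\begin{remark}\label{rem:global}
The derivative $\partial_zf$ vanishes at $z=0$ by the proof of Lemma~\ref{lem:U}, and at $z=1$ because $V$ is independent of $z$ near the top. Since $B$ has compact support, \eqref{eq:rec} and $L(k)\phi=0$ show that $\Deltah U_j=0$ on $\Gamma_l$. So $f=0$ on $\Gamma_l$. Hence $f$ is admissible in \cite[Theorem 1.2]{SS}. With zero noise, temperature and Coriolis parameter, that theorem provides a global strong solution for every $v_0\in\lso(\Omega)\cap C_c^\infty(\Omega)^2$. Theorem~\ref{thm:non}(b) applies to all these solutions, including the one starting from rest.
\end{remark}

\section{Some auxiliary results}\label{sec:aux}

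\begin{lemma}[Interior estimates for the heat equation]\label{lem:heat}
Let $Q',Q''$ be interior cylinders such that the $(t,x)$-base of $Q'$ is compactly contained in that of $Q''$. Let $(\partial_t-\Deltah)Y=F$ in $Q''$.
\begin{enumerate}
\item[(a)] If $Y$, $\nablah Y$ and $F$ have norm at most $M$ in $L^1(Q'')$, then $\|D_h\nablah Y\|_{L^1(Q')}\le CMh^{1/2}$ for small $h>0$. Moreover, the translates of $\nablah Y$ in $(t,x)$ are continuous in $L^1(Q')$, uniformly among all such $Y$.
\item[(b)] If $1<r<\infty$, then $\|\nablah^2Y\|_{L^r(Q')}\le C\big(\|F\|_{L^r(Q'')}+\|Y\|_{L^r(Q'')}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\eta(t,x)$ be a cut-off supported in the base of $Q''$ and equal to one near that of $Q'$. Then $F'=(\partial_t-\Deltah)(\eta Y)$ has $L^1$-norm at most $CM$. For almost every $z$ we have $\nablah(\eta Y)=\nablah\mathcal K*F'$ for $t<T$, where $\mathcal K$ is the heat kernel restricted to $0<t<T$. The kernel $\nablah\mathcal K$ is integrable, which gives the second claim. The first follows from
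\[
\|D_h\nablah\mathcal K(t)\|_{L^1(\R^2)}\le C\min\{t^{-1/2},ht^{-1}\}\le Ch^{1/2}t^{-3/4}.
\]
(b) This is the classical interior $L^r$-estimate \cite[Chapter IV, \S10]{LSU}, integrated in $z$.
\end{proof}

\begin{lemma}[Div--curl lemma, Conti--Dolzmann--M\"uller \cite{CDM}]\label{lem:divcurl}
Let $D\subset\R^2$ be a bounded Lipschitz domain, and let $A_n,A_n'\rightharpoonup0$ in $L^2(D)^2$. Suppose that $\operatorname{div}A_n$ and $\operatorname{curl}A_n'$ tend to zero in the dual of $W_0^{1,\infty}(D)$, and that $A_n\cdot A_n'$ is equi-integrable. Then $A_n\cdot A_n'\rightharpoonup0$ in $L^1(D)$.
\end{lemma}

\begin{lemma}[Maximal regularity for the Stokes system, \cite{So,GS}]\label{lem:stokes}
Let $1<r<\infty$ and $F\in L^r((0,T)\times G)^2$. The system $\partial_tU-\Deltah U+\nablah\pi=F$, $\divh U=0$, with $U=0$ on $\partial G$ and $U(0)=0$, has a solution with
\[
\|\partial_tU\|_{L^r}+\|\nablah^2U\|_{L^r}+\|\nablah\pi\|_{L^r}\le C\|F\|_{L^r}.
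\]
\end{lemma}

\begin{lemma}[Hardy's inequalities]\label{lem:hardy}
For $\phi\in H_0^1(G)$ and $\psi\in L^2(0,1)$,
\[
\Big\|\frac{\phi}{\operatorname{dist}(\cdot,\partial G)}\Big\|_{L^2(G)}\le C\|\nablah\phi\|_{L^2(G)},\qquad\Big\|\frac1z\int_0^z\psi\Big\|_{L^2(0,1)}\le2\|\psi\|_{L^2(0,1)} .
\]
\end{lemma}

\end{document}
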